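\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\ds{\operatorname{ds}}
\def\h{\hookrightarrow}
\def\cR{\mathcal R}
\def\cF{\mathcal F}
\def\cY{\mathcal Y}

\title[Jacquet modules of tempered representations]{On Jacquet modules of tempered representations of classical $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for all Jacquet modules of all irreducible tempered representations of symplectic, orthogonal and unitary $p$-adic groups, in terms of the M\oe glin--Tadi\'c invariants. The Jacquet module of $GL$-type turns out to be a determinant. We then ask when a representation of a general linear group that occurs in a subquotient of such a Jacquet module also occurs in a quotient. This holds for essentially square integrable representations, and for generic representations with positive cuspidal support. It fails for a product of two essentially square integrable representations.
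\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of characteristic different from two. We consider a series $S_n$ of symplectic, orthogonal or unitary groups over $F$, as in \cite{T}. We keep the basic assumption (BA) of \cite{MT} and \cite{T}, which is known in characteristic zero by work of Arthur and M\oe glin (see \cite{M2}).

M\oe glin and Tadi\'c classified the irreducible square integrable representations of these groups by Jordan blocks, a partial cuspidal support and a partially defined function $\epsilon$ (\cite{M1}, \cite{MT}). Tadi\'c extended the classification to tempered representations \cite[Theorem 1.2]{T}. His labels, like $\epsilon$, record whether a few specified representations appear in a Jacquet module. He also showed that for these representations it does not matter whether one asks for a subquotient or for a quotient \cite[Theorem 1.3 and Section 4]{T}. Our first aim is to compute the whole Jacquet module from the labels. The second is to find how far the passage from subquotients to quotients extends.

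Fix an irreducible cuspidal representation $\sigma$ of a classical group and an irreducible ($F'/F$-)selfdual cuspidal representation $\rho$ of a general linear group. Let $\alpha\in\frac12\Z_{\ge0}$ be such that $\nu^\alpha\rho\rtimes\sigma$ reduces, and put
$$
k=\lceil\alpha\rceil,\qquad o=\alpha-k\in\{0,-\tfrac12\}.
$$
Let $\cR$ be the Grothendieck group of the representations whose cuspidal support consists of $\sigma$ and of representations $\nu^z\rho$ with $z\in\alpha+\Z$. Working with one $\rho$ only lightens the notation (Remark \ref{several}). All exponents below lie in $\alpha+\Z$. We write $\delta[a,b]=\delta([\nu^a\rho,\nu^b\rho])$, which means $1$ if $a=b+1$ and $0$ if $a>b+1$. For vectors $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_n)$ put
$$
\delta(X,Y)=\delta[y_1+1,x_1]\times\dots\times\delta[y_n+1,x_n].
$$
This vanishes unless $Y\le X$, that is, $y_i\le x_i$ for all $i$.

\begin{definition}
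A \emph{pattern} is a sequence $p\in\{\pm1\}^n$ with sum $k$. A \emph{datum} is a pair $(X,p)$, where $p$ is a pattern and $x_1\ge\dots\ge x_n\ge o$, such that
\begin{itemize}
\item $p_i\ne p_{i+1}$ whenever $x_i=x_{i+1}$;
\item only $x_n$ may equal $-\frac12$, and then $p_n=+1$.
\end{itemize}
The datum is \emph{discrete} if $X$ is strictly decreasing.
\end{definition}

Discrete data are a rewriting of the M\oe glin--Tadi\'c parameters. The corresponding square integrable representation $\ds(X,p)$ has the Jordan blocks $(\rho,2x_i+1)$ with $x_i\neq-\frac12$, and $\epsilon(2x_i+1)=(-1)^{n-i}p_i$ (see Section \ref{prelim}). Below, $s_i$ interchanges the entries $i$ and $i+1$, and a prime denotes their deletion.

\begin{theorem}\label{main}
To each pattern $p\in\{\pm1\}^n$ and each $Y\in(\alpha+\Z)^n$ one can attach $\pi(Y,p)\in\cR$ so that the following holds.
\begin{enumerate}
\item The map $(X,p)\mapsto\pi(X,p)$ is a bijection from the data onto the irreducible tempered representations in $\cR$. For discrete data, $\pi(X,p)=\ds(X,p)$.
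\item For every $X$ and $p$,
\begin{equation}\label{mu}
\mu^*(\pi(X,p))=\sum_{Y\le X}\delta(X,Y)\otimes\pi(Y,p).
\end{equation}
\item For every $Y$ and $p$,
\begin{align}
&\pi(Y,p)+\pi(s_iY,p)=0&&\text{if }p_i=p_{i+1},\tag{R1}\\
&\pi(Y,p)+\pi(s_iY,s_ip)=\delta[-y_{i+1},y_i]\rtimes\pi(Y',p')&&\text{if }p_i\ne p_{i+1},\tag{R2}\\
&\pi(Y,p)=0&&\text{if }y_n<p_no.\tag{R3}
\end{align}
\end{enumerate}
\end{theorem}

The three rules rewrite every $\pi(Y,p)$ as an integral combination of standard modules. They are the defining relations of a Fock space, and $\cR$ is a graded piece of that space (Proposition \ref{fock}). This leads to a formula for the Jacquet module of $GL$-type, that is, the part $s_{GL}$ of $\mu^*$ whose classical factor is $\sigma$.

\begin{theorem}\label{det}
Let $(X,p)$ be a datum. Form a square matrix $M$ with a row for each $i$ with $p_i=+1$, a column for each $j$ with $p_j=-1$, and $k$ further columns. In row $i$ the further columns have the entries $\delta[t+1,x_i]$, $t=o,\dots,\alpha-1$, and
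$$
M_{ij}=\begin{cases}
\ \ \sum_{t<o}\delta[t+1,x_i]\times\delta[-t,x_j]&\text{if }i<j,\\[2pt]
-\sum_{t\ge o}\delta[t+1,x_i]\times\delta[-t,x_j]&\text{if }i>j.
\end{cases}
$$
Then $s_{GL}(\pi(X,p))=\pm\det M\otimes\sigma$, with a sign depending only on $p$.
\end{theorem}

We turn to the second aim. An irreducible representation $\theta$ of a general linear group \emph{occurs} in $\pi$ if $\theta\otimes\tau\le\mu^*(\pi)$ for some irreducible $\tau$. It \emph{splits off} from $\pi$ if $\pi\h\theta\rtimes\tau$ for some irreducible $\tau$. The second property implies the first. Given a datum, put $x_{n+1}=-1-o$. Put $p_{n+1}=p_n$ if $o=0$, and $p_{n+1}=-1$ if $o=-\frac12$. For $i\le n$ define
$$
c_i=x_{i+1}+2\ \text{ if }p_i=p_{i+1},\qquad c_i=-x_{i+1}\ \text{ if }p_i\ne p_{i+1}.
$$

\begin{theorem}\label{quot}
Let $(X,p)$ be a datum and $\pi=\pi(X,p)$.
\begin{enumerate}
\item Let $c\le x$. Then $\delta[c,x]$ occurs in $\pi$ if and only if $x=x_i$ and $c\ge c_i$ for some $i$. In this case it splits off.
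\item Let $\theta$ be irreducible and generic, with cuspidal support in $\{\nu^z\rho:z>0\}$. Then $\theta$ occurs in $\pi$ if and only if it has the cuspidal support of a product $\prod_i\delta[b_i,x_i]$ with $\max(c_i,o+1)\le b_i\le x_i+1$. In this case it splits off.
\item Let $\alpha=1$, $X=(4,3,2,1,0)$ and $p=(+,-,+,+,-)$. The irreducible generic representation $\delta[-1,4]\times\delta[1,3]$ occurs in the square integrable representation $\pi$, but does not split off.
\end{enumerate}
\end{theorem}

The representations of general linear groups tested in \cite[Theorem 1.2]{T} and in parts (1) and (2) of \cite[Theorem 1.3]{T} all fall under (2). Part (3), which is realized on $Sp(24,F)$, disproves the natural common generalization of (1) and (2). Two things are left open. Our formulas involve cancellation, and we do not give a cancellation-free version. For generic $\theta$ outside (1) and (2) we compute the coefficient of $\theta$ in $\mu^*(\pi)$, but we do not decide in general whether $\theta$ splits off.

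Let us compare these results with earlier work. Closed formulas for $\mu^*$ were known for strongly positive representations \cite{Ma1} and for representations of segment type \cite{MaT}. Mati\'c \cite{Ma2} obtained part of $\mu^*$ for a further family. The closest result is due to Atobe \cite{At}, for $Sp(2n)$ and split $SO(2n+1)$ in characteristic zero. Using the local Langlands correspondence, he computes the terms of $\mu^*(\pi)$ with cuspidal $GL$-factor for every tempered $\pi$, and he recovers the other terms by iteration, with rational coefficients. Theorem \ref{main} replaces this procedure by one integral formula and covers all the classical series. For affine Hecke algebras of classical type, Ciubotaru, Kato and Kato \cite{CKK} give an inductive algorithm for tempered characters, based on a wall-crossing identity related to (R2). When all $p_i=+1$, Theorem \ref{det} reduces to the determinant of a ladder representation (see \cite{LM}).

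Two ideas in the proof come from elsewhere. Reaching tempered representations by Jacquet functors from square integrable ones with large Jordan blocks is M\oe glin's method (see \cite[\S3.4]{At}). The rules (R1) and (R2) are modelled on coherent continuation of discrete series of $U(a,b)$, with (R2) in the role of the Hecht--Schmid identity. Deng, Huang, Xu and Zhao \cite{DHXZ} have related translation functors for real unitary groups to Jacquet functors for $p$-adic symplectic and orthogonal groups. We use no results on real groups.

Sections \ref{notation} and \ref{prelim} contain notation and preliminaries. Theorem \ref{main} is proved in Sections \ref{coherent} and \ref{tempered}, Theorem \ref{det} in Section \ref{GL}, and Theorem \ref{quot} in Section \ref{sub}. The appendix contains a lemma on general linear groups.

\section{Notation}\label{notation}

We use $R$, $R(S)$, $\times$, $\rtimes$, $m^*$ and $\mu^*$ as in \cite[Section 2]{T}. In $R(S)$ we have $\delta[-b,a]\rtimes\tau=\delta[-a,b]\rtimes\tau$. With our conventions, the formula for $m^*$ and Tadi\'c's structure formula read
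\begin{align}
m^*(\delta(X,Y))&=\sum_{Z}\delta(X,Z)\otimes\delta(Z,Y),\label{m}\\
\mu^*(\delta[-b,a]\rtimes\tau)&=\sum_{a'\le a,\ b'\le b}\big(\delta[a'+1,a]\times\delta[b'+1,b]\otimes\delta[-b',a']\big)\rtimes\mu^*(\tau).\label{str}
\end{align}
We write $D_z\tau$ for the coefficient of $\nu^z\rho$ in $\mu^*(\tau)$, and $e_i$ for the $i$-th unit vector. By Casselman's criterion, an irreducible $\tau\in\cR$ is tempered (resp.\ square integrable) exactly when the sum of the exponents of every $\theta\ne1$ occurring in $\tau$ is non-negative (resp.\ positive).

We need the following facts from \cite{Z}. The products of representations $\delta[a,b]$ attached to distinct multisegments are linearly independent. If the factors of $\delta(X,Y)$ are ordered by increasing $x_i$, the product has a unique irreducible subrepresentation $L(X,Y)$. Every constituent of $\delta(X,Y)$ is some $L(X,Y_1)$, where $Y_1\le X$ is a rearrangement of $Y$, and the multiplicities form a unitriangular matrix. For each cuspidal support there is exactly one irreducible generic representation. It has multiplicity one in every $\delta(X,Y)$ with that support.

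\begin{remark}\label{several}
For several lines $\nu^{\alpha_j+\Z}\rho_j$, take one datum for each $\rho_j$ and concatenate them. In $\delta(X,Y)$ each entry is used with its own $\rho_j$, and (R1)--(R3) apply within each datum. The determinant becomes a product of determinants. The proofs are unchanged, since each step either treats all entries alike or concerns a single $\rho_j$. An arbitrary irreducible tempered representation is irreducibly induced from such a representation and from square integrable representations supported on other lines \cite[Theorem 5.3]{T}. The structure formula then gives its Jacquet modules.
\end{remark}

\section{Preliminary facts on square integrable representations}\label{prelim}

We first translate the classification of \cite{MT}. For a square integrable representation in $\cR$, write the Jordan blocks attached to $\rho$ as $2x_1+1>2x_2+1>\cdots$. If $o=-\frac12$ and their number is not congruent to $k$ modulo 2, append an entry $-\frac12$, with $\epsilon(0)=1$. Let $n$ be the number of entries, and put $p_i=(-1)^{n-i}\epsilon(2x_i+1)$. If $\alpha\in\Z_{>0}$, only quotients of values of $\epsilon$ are defined, and we choose the common sign so that $\sum p_i\geq0$.

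A triple is admissible if it becomes alternated after successive deletions of neighboring blocks with equal $\epsilon$. Such a deletion removes two neighboring opposite signs from $p$. The alternated triples are those with $n=k$ and all $p_i=+1$. So admissibility means that $\sum p_i=k$, and the square integrable representations in $\cR$ are the $\ds(X,p)$ for discrete data $(X,p)$.

Call a discrete datum \emph{regular} if $x_n\ge0$. We shall use the following known properties.

\begin{enumerate}
\item[(P1)] $D_z\ds(X,p)=0$ unless $z$ is a positive entry of $X$. If $\nu^{z_1}\rho,\dots,\nu^{z_r}\rho,\sigma$ is the cuspidal support of $\ds(X,p)$, then as multisets
$\sum_i[-x_i,x_i]=\sum_j\{z_j,-z_j\}+\sum_{i=1}^k[i-\alpha,\alpha-i]$
(\cite{MT}, \cite[Propositions 3.1 and 3.6]{T}).
\item[(P2)] If $x_i\ge1$ and $(X-e_i,p)$ is also discrete, then $D_{x_i}\ds(X,p)=\ds(X-e_i,p)$ \cite[Lemma 8.1]{T}.
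\item[(P3)] For $i<n$, $\delta[x_{i+1}+1,x_i]$ occurs in $\ds(X,p)$ if and only if $p_i\ne p_{i+1}$. If $o=-\frac12$ and the datum is regular, $\delta[\frac12,x_n]$ occurs if and only if $p_n=+1$ \cite[Theorem 1.3]{T}.
\item[(P4)] If the datum is regular and $p_i\ne p_{i+1}$, then $\ds(X,p)\h\delta[-x_{i+1},x_i]\rtimes\ds(X',p')$ \cite[Theorem 3.2 and Remark 7.3]{T}.
\item[(P5)] If all $p_i=+1$, then $\ds(X,p)\le\prod_i\delta[\alpha-i+1,x_i]\rtimes\sigma$, and every $\theta$ occurring in $\ds(X,p)$ has only positive exponents. These are the strongly positive representations of \cite{MT}.
\item[(P6)] For $x\ge0$, $\delta[-x,x]\rtimes\ds(X,p)$ reduces if and only if $x$ is not an entry of $X$. It is then a sum of two inequivalent irreducible representations. If $x$ is not an entry of $X$, then $\nu^{x+1}\rho\rtimes\ds(X,p)$ is irreducible \cite[Theorem 1.1 and Proposition 9.1]{T}.
\end{enumerate}

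The first lemma is standard (compare \cite[Lemma 3.1.3]{J}).

\begin{lemma}\label{der}
Let $z\ne0$ and let $\tau$ be irreducible.
\begin{enumerate}
\item If $D_z\tau=0$, then $\nu^z\rho\rtimes\tau$ has a unique irreducible subrepresentation $\tau_1$, and $D_z\tau_1=\tau$.
\item If $D_z\tau\ne0$ and $D_z^2\tau=0$, then $D_z\tau$ is irreducible and $\tau\h\nu^z\rho\rtimes D_z\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $D_z(\nu^z\rho\rtimes\tau)=\tau$ by \eqref{str}, while $D_z$ is non-zero on each non-zero subrepresentation by Frobenius reciprocity. In (2), \cite[Corollary 6.2]{T} gives $\tau\h\nu^z\rho\rtimes\tau_0$ with $\tau_0$ irreducible. Then $\tau_0\le D_z\tau$, so $D_z\tau_0=0$, and (1) applies.
\end{proof}

The next lemma is a case of \cite[Theorem 2.1]{Mu}. We include a proof that covers all our groups.

\begin{lemma}\label{three}
Let $(X,p)$ be regular, with $x_i=a\geq2$, $x_{i+1}=a-1$ and $p_i\ne p_{i+1}$. Put $\pi'=\ds(X',p')$, and let $L$ be the Langlands quotient of $N=\delta[1-a,a]\rtimes\pi'$. Then
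$$
N=L+\ds(X,p)+\ds(X,s_ip).
$$
\end{lemma}

\begin{proof}
A constituent of $N$ that is not square integrable embeds in some $\delta[-u,w]\rtimes\tau$ with $-u\le w\le u$. By \eqref{str},
$$
\delta[-u,w]\le\delta[a'+1,a]\times\delta[b'+1,a-1]\times\theta,
$$
where $a'+b'\ge-1$ and $\theta$ occurs in $\pi'$. Here $\theta$ is generic, so it is a product of representations $\delta[\cdot,\cdot]$ with unlinked segments. None of these segments begins at $-u$, by Casselman's criterion for $\pi'$. The factor $\delta[a'+1,a]$ does not contain $-u$ either, since that would give $u\le a-1<a\le w$. Hence $-u=b'+1$ and $a-1\le w\le u\le a$. If $w=a$, then $a'=a$ and $\theta=\nu^a\rho$, contrary to (P1). So $w=a-1$, $a'=a$ and $\theta=1$.

This leaves two terms of $\mu^*(N)$, namely $\delta[-a,a-1]\otimes\pi'$ and $\delta[1-a,a-1]\otimes(\nu^a\rho\rtimes\pi')$. The second is irreducible by (P6), and both have multiplicity one. Both belong to $L$, because
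$$
L\h\delta[-a,a-1]\rtimes\pi'\h\delta[1-a,a-1]\times\nu^{-a}\rho\rtimes\pi'.
$$

Thus all constituents of the kernel of $N\to L$ are square integrable. By Casselman's criterion the kernel has square integrable matrix coefficients, so it is unitarizable and semisimple. Each summand embeds in $N$ and therefore has $D_a\ne0$. Since $D_aN=\delta[1-a,a-1]\rtimes\pi'$ has length two, there are at most two summands. Property (P4) supplies the two.
\end{proof}

\section{Coherent families}\label{coherent}

Call a function $u:(\alpha+\Z)^n\to\cR$ \emph{coherent} if
$$
\mu^*(u(Z))=\sum_{Y\le Z}\delta(Z,Y)\otimes u(Y)\qquad\text{for all }Z.
$$
In particular, $D_zu(Z)$ is then the sum of the $u(Z-e_i)$ over the $i$ with $z_i=z$.

\begin{lemma}\label{tops}
For regular $(X,p)$, $\mu^*(\ds(X,p))$ is a sum of terms $\delta(X,Y)\otimes\tau$ with $\tau\in\cR$.
\end{lemma}

\begin{proof}
The $\delta(X,Y)$ and the $L(X,Y)$ span the same subgroup of $R$. So it suffices to show that every $\theta$ occurring in $\ds(X,p)$ is a constituent of some $\delta(X,Y)$. We use induction on $n$. If $p_i\ne p_{i+1}$ for some $i$, the claim follows from (P4) and \eqref{str}. Otherwise apply \eqref{str} to the induced representation in (P5). Besides the factors $\delta[a'+1,x_i]$, it produces only factors with negative exponents. These cannot contribute to $\theta$.
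\end{proof}

\begin{proposition}\label{family}
For each pattern $p$ there is a unique coherent function $\pi(\,\cdot\,,p)$ such that $\pi(X,p)=\ds(X,p)$ for all regular $(X,p)$.
\end{proposition}

\begin{proof}
Let $(X,p)$ be regular. The entries of $X$ are distinct, so the $\delta(X,Y)$ with $Y\le X$ are linearly independent. By Lemma \ref{tops} there are unique $\pi_X(Y)\in\cR$ with
$$
\mu^*(\ds(X,p))=\sum_{Y\le X}\delta(X,Y)\otimes\pi_X(Y).
$$
Transitivity of Jacquet modules says that $(m^*\otimes1)\mu^*=(1\otimes\mu^*)\mu^*$. Using \eqref{m} and comparing coefficients of $\delta(X,Z)$, we get
\begin{equation}\label{trans}
\mu^*(\pi_X(Z))=\sum_{Y\le Z}\delta(Z,Y)\otimes\pi_X(Y)\qquad(Z\le X).
\end{equation}
Suppose that $Z=X-e_i$ is also regular. Then $\pi_X(Z)=D_{x_i}\ds(X,p)=\ds(Z,p)$ by (P2). So \eqref{trans} gives $\pi_X(Y)=\pi_Z(Y)$ for $Y\le Z$. Any two regular vectors are reached from their coordinatewise maximum by such steps: lower the last entry first, then the preceding one, and so on. Hence $\pi_X(Y)$ does not depend on the regular $X\ge Y$. We call it $\pi(Y,p)$. Coherence is \eqref{trans}, and uniqueness is clear.
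\end{proof}

This proves part (2) of Theorem \ref{main}. To prove the rules, we check them at convenient points and propagate them as follows.

\begin{lemma}\label{prop}
Let $u$ be coherent and let $u(Z)=0$.
\begin{enumerate}
\item If the entries of $Z$ are distinct, then $u(Y)=0$ for all $Y\le Z$.
\item If $z_i=z_{i+1}$ is the only equality among them, then $u(Y)+u(s_iY)=0$ for all $Y\le Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the $\delta(Z,Y)$ are linearly independent. In (2) the only relations among them are $\delta(Z,Y)=\delta(Z,s_iY)$.
\end{proof}

\begin{proposition}
The functions $\pi(\,\cdot\,,p)$ satisfy {\rm(R1)}, {\rm(R2)} and {\rm(R3)}.
\end{proposition}

\begin{proof}
In each case the entries that are not displayed are taken strictly decreasing, far apart, far from the displayed ones, and as large as we please.

(R1). Display the entries $i$ and $i+1$, and let $a$ be large. By (P3), $\pi(a,a;p)=D_{a+1}\ds(a+1,a;p)=0$. Now apply Lemma \ref{prop}(2).

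(R3). Display the last entry. If $o=0$, then $\pi(-1;p)=D_0\ds(0;p)=0$ by (P1). If $o=-\frac12$ and $p_n=-1$, then $\pi(-\frac12;p)=D_{1/2}\ds(\frac12;p)=0$ by (P3). Let $o=-\frac12$ and $p_n=+1$. The part of $\mu^*(\ds(\frac12;p))$ with cuspidal support $\{\nu^{-1/2}\rho,\nu^{1/2}\rho\}$ is $\delta[-\frac12,\frac12]\otimes\pi(-\frac32;p)$, and it vanishes by Casselman's criterion. In all three cases Lemma \ref{prop}(1) gives (R3).

(R2). Put $q=s_ip$ and
$$
u(Y)=\pi(Y,p)+\pi(s_iY,q)-\delta[-y_{i+1},y_i]\rtimes\pi(Y',p').
$$
Each of the three terms is coherent, the last one by \eqref{str}. Display the entries $i$ and $i+1$, let $a$ be large, and let $\pi'$ be the square integrable representation given by the other entries. By (P6), $\delta[-a,a]\rtimes\pi'=T_1\oplus T_2$, and $D_{a+1}T_j=0$. By (P4), both $\ds(a+1,a;p)$ and $\ds(a+1,a;q)$ embed in
$$
\delta[-a,a+1]\rtimes\pi'\h\nu^{a+1}\rho\rtimes(T_1\oplus T_2).
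$$
They are inequivalent, so Lemma \ref{der}(1) gives
\begin{equation}\label{TT}
\{\pi(a,a;p),\pi(a,a;q)\}=\{T_1,T_2\}.
\end{equation}
Thus $u(a,a)=0$, and likewise $u(a-1,a-1)=0$.

Let $N$ and $L$ be as in Lemma \ref{three}. We have $T_j\h\nu^a\rho\times\delta[-a,a-1]\rtimes\pi'$, and $L$ is the unique irreducible subrepresentation of $\delta[-a,a-1]\rtimes\pi'$. Frobenius reciprocity gives $L\le D_aT_j$ for $j=1,2$. On the other hand, $D_aT_1+D_aT_2=2N$ by \eqref{str}. So $L$ has multiplicity one in each $D_aT_j$. By coherence,
$$
u(a,a-1)=\ds(a,a-1;p)+\big(D_a\pi(a,a;q)-\ds(a,a-1;q)\big)-N.
$$
Here $L$ cancels. By Lemma \ref{three}, $u(a,a-1)$ is therefore a combination of $\ds(a,a-1;p)$ and $\ds(a,a-1;q)$. The operator $D_a$ sends $u(a,a-1)$ to $u(a-1,a-1)=0$. By \eqref{TT} for $a-1$, it sends those two representations to inequivalent irreducible ones. Hence $u(a,a-1)=0$, and Lemma \ref{prop}(1) gives $u=0$.
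\end{proof}

\section{Tempered representations}\label{tempered}

Let $A$ be the polynomial ring over $\Z$ in variables $d(a,b)=d(b,a)$, where $a+b\ge0$. Put $d(a,b)=1$ if $a+b=-1$, and $d(a,b)=0$ if $a+b<-1$. Consider the Clifford algebra over $A$ with generators $\psi^\pm_y$ ($y\in\alpha+\Z$) and relations
$$
(\psi^\pm_a)^2=0,\qquad\psi_a^\pm\psi_b^\pm+\psi_b^\pm\psi_a^\pm=0,\qquad\psi^+_a\psi^-_b+\psi^-_b\psi^+_a=d(a,b).
$$
Let $\cF$ be the module generated by a vector $v$ subject to $\psi^\pm_yv=0$ for $y<\pm o$. These annihilating generators anticommute with one another. Hence $\cF$ is free over $A$, and a basis consists of the square-free monomials in the other generators, in any fixed order, applied to $v$.

Give $\psi_y^\pm$ the charge $\pm1$, and let $\cF_k$ be the part of $\cF$ of charge $k$. Let $d(a,b)$ act on $\cR$ by $\delta[-b,a]\rtimes$. The rules (R1)--(R3) say that there is an $A$-linear map
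$$
\Phi:\cF_k\to\cR,\qquad\psi^{p_1}_{y_1}\cdots\psi^{p_n}_{y_n}v\mapsto\pi(Y,p).
$$
Moving a generator to the right, we see that
\begin{equation}\label{kill}
\pi(Y,p)=0\quad\text{if, for some $i$, $y_i<o$ and $y_i+y_j<-1$ for all $j>i$.}
\end{equation}

\begin{lemma}\label{irr}
If $(X,p)$ is a datum, then $\pi(X,p)$ is zero or an irreducible tempered representation. If the datum is discrete, it is zero or square integrable.
\end{lemma}

\begin{proof}
Start from a regular vector above $X$. Lower its last entry to $x_n$, then the preceding one to $x_{n-1}$, and so on. In each step $Z\mapsto Z-e_i$, the number $z=z_i$ is positive and appears only once in $Z$. Thus $D_z\pi(Z,p)=\pi(Z-e_i,p)$ and $D_z^2\pi(Z,p)=0$. By Lemma \ref{der}(2), $\pi(X,p)$ is zero or irreducible.

Consider a non-zero term of \eqref{mu}. By \eqref{kill}, for each $i$ either $y_i+1>0$, or $y_i+1\ge-x_j$ for some $j>i$. So each non-empty segment $[y_i+1,x_i]$ has non-negative center, and the center is positive if $X$ is strictly decreasing. Casselman's criterion applies.
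\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We first show that $\pi(X,p)=\ds(X,p)$ for discrete data. Only the case $x_n=-\frac12$ remains, and by (P2) we may assume that the other entries exceed $\frac12$. Then
$$
\pi(X,p)=D_{1/2}\ds(X+e_n,p),
$$
which is non-zero by (P3). By Lemma \ref{irr} and (P1), it equals $\ds(X,q)$ for a pattern $q$ with $q_n=+1$. By Lemma \ref{der}, the map $p\mapsto q$ is injective. So it permutes the finite set of patterns of length $n$ that end in $+1$.

If $p_i=p_{i+1}$, then \eqref{mu} and (R1) show that $\delta[x_{i+1}+1,x_i]$ does not occur in $\pi(X,p)$. Then $q_i=q_{i+1}$ by (P3). Thus the permutation can only shrink the set of sign changes of a pattern. This set determines the pattern, so $q=p$.

Now let $(X,p)$ be any datum and let $x\ge0$. We have
$$
d(x,x)\psi^\pm_x=\psi^\pm_x\psi^\mp_x\psi^\pm_x,\qquad d(x,x)=\psi^+_x\psi^-_x+\psi^-_x\psi^+_x.
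$$
So $\delta[-x,x]\rtimes\pi(X,p)$ is the sum of the $\pi(X_1,p_1)$ over the data obtained by inserting two entries $x$ with opposite signs. There is one such datum if $x$ is an entry of $X$, and there are two otherwise. Every datum arises by such insertions from a unique discrete datum $(X_0,p_0)$.

Consider $\prod_j\delta[-z_j,z_j]\rtimes\ds(X_0,p_0)$, and let $l$ be the number of distinct $z_j$ that are not entries of $X_0$. This representation is a sum of $2^l$ terms $\pi(X,p)$, each zero or irreducible. By Goldberg's theorem \cite[Theorem 1.1]{T} and (P6), it is multiplicity free of length $2^l$. So the terms are non-zero and pairwise inequivalent. By the same theorem, each term determines $(X_0,p_0)$ and the multiset of the $z_j$. Every irreducible tempered representation in $\cR$ is a summand of a representation of this form, which completes the proof.
\end{proof}

\begin{proposition}\label{fock}
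The map $\Phi:\cF_k\to\cR$ is an isomorphism.
\end{proposition}

\begin{proof}
Order the generators by decreasing $y$, and absorb the factors $d(x,x)$ as in the last proof. We find that $\cF_k$ is spanned over $\Z$ by the products of a monomial in the $d(a,b)$, $a>b$, with a vector $\psi^{p_1}_{x_1}\cdots\psi^{p_n}_{x_n}v$ attached to a datum. These products are sent bijectively onto the standard modules, which form a basis of $\cR$.
\end{proof}

\begin{remark}
Tadi\'c's labels can be read from \eqref{mu}. For example, insert two entries $x$ into a discrete datum that does not contain $x$, and suppose that the next entry is $x'\ge0$. Then $\delta[x'+1,x]^2$ occurs exactly when the signs of $x,x,x'$ alternate. This summand is the representation $\pi_\delta$ of \cite[Theorem 1.2(1)]{T}.
\end{remark}

\section{Jacquet modules of $GL$-type}\label{GL}

\begin{proof}[Proof of Theorem \ref{det}]
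Let $\overline\cF$ be obtained from $\cF$ by setting all the variables $d(a,b)$ equal to zero. This is the usual Fock space, in which $\psi^+_a$ and $\psi^-_b$ anticommute unless $a+b=-1$. For a product $w$ of generators, let $\langle w\rangle$ be the coefficient of $v$ in $wv\in\overline\cF$. Then
\begin{align*}
\langle\psi^+_t\psi^-_{-1-t}\rangle&=1\quad\text{for }t<o,\\
\langle\psi^-_{-1-t}\psi^+_t\rangle&=1\quad\text{for }t\ge o,
\end{align*}
and $\langle w\rangle=0$ for all other products $w$ of two generators.

We have $\sigma=\Phi(\psi^+_{\alpha-1}\cdots\psi^+_ov)$. All other elements of the monomial $\Z$-basis of $\cF_k$ are sent to virtual representations of larger groups. So the coefficient of $\sigma$ in $\pi(Y,p)$ is
$$
\pm\langle\psi^-_{-\alpha}\cdots\psi^-_{-1-o}\,\psi^{p_1}_{y_1}\cdots\psi^{p_n}_{y_n}\rangle,
$$
where there are $k$ prefixed factors and the sign is fixed. Put $\xi_i=\sum_y\delta[y+1,x_i]\,\psi^{p_i}_y$. By \eqref{mu},
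$$
s_{GL}(\pi(X,p))=\pm\langle\psi^-_{-\alpha}\cdots\psi^-_{-1-o}\,\xi_1\cdots\xi_n\rangle\otimes\sigma.
$$
By Wick's theorem, this bracket is the Pfaffian of the brackets of pairs of factors. Only pairs of opposite charge contribute. Hence, up to a sign depending only on $p$, it is a determinant with rows indexed by the factors $\xi$ of charge $+1$ and columns by the factors $\eta$ of charge $-1$. The entry is $\langle\xi\eta\rangle$ if $\xi$ stands to the left of $\eta$, and $-\langle\eta\xi\rangle$ otherwise. These are the entries of $M$, up to the signs of the $k$ further columns.
\end{proof}

\section{Subquotients and quotients of Jacquet modules}\label{sub}

Fix a datum $(X,p)$ and put $\pi=\pi(X,p)$. The multiplicity of $\nu^z\rho$ in the cuspidal support of $\delta(X,Y)$ is
$$
\#\{i:x_i\ge z\}-\#\{i:y_i\ge z\}.
$$
So this support determines, and is determined by, the multiset $\cY$ of entries of $Y$. If $\theta$ is the generic representation with this support, its coefficient in $\mu^*(\pi)$ is
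\begin{equation}\label{J}
J(\theta)=\sum_Y\pi(Y,p),
\end{equation}
where $Y$ runs over the arrangements of $\cY$ with $Y\le X$.

Let $B$ be the set of $i\le n$ with $p_i=p_{i+1}$ and $x_{i+1}\ge o$. For $i\in B$ we have $x_i>x_{i+1}$.

\begin{lemma}\label{meet}
If $J(\theta)\ne0$, then $\cY$ meets the interval $(x_{i+1},x_i]$ for every $i\in B$.
\end{lemma}

\begin{proof}
Otherwise $y_i\le x_{i+1}$ in every term of \eqref{J}. If $i<n$, the set of arrangements is then stable under $s_i$, and the sum vanishes by (R1). If $i=n$, every term vanishes by (R3).
\end{proof}

Put $y_i^0=x_{i+1}+1$ for $i\in B$, and $y_i^0=o$ for $i\notin B$. Thus $y^0_i+1=\max(c_i,o+1)$. The $y_i^0$ with $i\in B$ exceed $o$ and decrease strictly with $i$. For such $i$, we have $y_i^0\le x_j$ exactly when $j\le i$.

\begin{proposition}\label{max}
The representation $\Theta=\delta(X,Y^0)$ is irreducible and generic, and it splits off from $\pi$.
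\end{proposition}

\begin{proof}
The segments $[o+1,x_j]$ are nested. For $i\in B$, the segment $[x_{i+1}+2,x_i]$ lies in $[o+1,x_j]$ if $j<i$, and a gap separates it from the segments with index $j>i$. So no two segments of $\Theta$ are linked, which gives the first claim. By \cite[Corollary 6.2(2)]{T}, it now suffices to show that no other irreducible representation with the same cuspidal support occurs in $\pi$, and that $\Theta$ does.

Suppose that $L(X,Y)$ occurs, where $Y\le X$ is an arrangement of $Y^0$. If each $y_i^0$ with $i\in B$ stands at a position $j$ with $x_j=x_i$, then $L(X,Y)=\Theta$. Otherwise take the largest $i\in B$ for which this fails. Let $r$ be the number of positions $j$ with $x_j=x_i$. These positions cannot carry $y^0_{l}$ for $l\in B$, $l<i$, because that value is too large. They do not carry $y^0_l$ for $l\in B$, $l\geq i$, by the choice of $i$. So they all carry $o$.

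The segment $[o+1,x_i]$ contains all the segments of $\delta(X,Y)$ with a smaller upper end, so its factors commute with theirs. Hence $L(X,Y)\h\delta[o+1,x_i]^r\times\cdots$, and the generic representation $\delta[o+1,x_i]^r$ occurs in $\pi$. Its multiset misses $(x_{i+1},x_i]$, contrary to Lemma \ref{meet}. Therefore the part of $\mu^*(\pi)$ with the cuspidal support of $\Theta$ is $\Theta\otimes J(\Theta)$.

It remains to show that $J(\Theta)\ne0$. By Proposition \ref{fock} we may compute in $\cF$. The arrangements in \eqref{J} are those in which each $y_i^0$, $i\in B$, stands at a position $j\le i$. The expansion of their sum in the monomial basis depends only on $p$, apart from renaming the values $y_i^0$ in an order-preserving way. So we may assume that $(X,p)$ is regular. The $\delta(X,Y)$ are then linearly independent, and it suffices to prove that $\pi(Y^0,p)\ne0$.

Put $w_{n+1}=v$ and $w_i=\psi^{p_i}_{y_i^0}w_{i+1}$. We show by descending induction that $w_i\ne0$.
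\begin{itemize}
\item If $i\in B$, then $y_i^0$ exceeds $o$ and every index in $w_{i+1}$. So $w_i\neq0$, by the description of the basis.
\item If $i=n\notin B$, then $\psi^{p_n}_o$ does not annihilate $v$.
\item If $i<n$ and $i\notin B$, then $p_i\ne p_{i+1}$. The generator $\psi^{p_{i+1}}_{y^0_{i+1}}$ kills $w_{i+1}$, so it sends $w_i$ to $d(o,y_{i+1}^0)\,w_{i+1}$. This is non-zero, since $o+y^0_{i+1}\ge-1$ and $\cF$ is free over $A$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}(2)]
Suppose that $\theta$ occurs, and choose an arrangement $Y\le X$ of its multiset. All entries are at least $o$, because the support is positive. For $i\in B$, Lemma \ref{meet} gives an entry $y_j\in(x_{i+1},x_i]$, and necessarily $j\le i$. Interchanging $y_i$ and $y_j$ preserves the condition $Y\le X$. The intervals are disjoint, so we can do this for all $i\in B$ in turn. We obtain $Y^0\le Y\le X$, which is the stated condition.

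Conversely, suppose that the condition holds. Lemma \ref{app} gives $\Theta\h\theta\times\theta'$ for some $\theta'$. By Proposition \ref{max}, $\pi\h\theta\times\theta'\rtimes\tau$ for some $\tau$. So $\theta$ splits off, by \cite[Lemma 3.5]{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}(1)]
Suppose that $\delta[c,x]$ occurs. Then $x$ is an entry of $X$, and the multiset $\cY$ is $X$ with one $x$ replaced by $c-1$. Let $i$ be the first index with $x_i=x$. In each arrangement the first $i-1$ entries are those of $X$. So $c-1$ stands at a position $j\ge i$, and the later entries are at most $x_{i+1}$. Now \eqref{kill} forces $c\ge-x_{i+1}$. If $i\in B$, Lemma \ref{meet} forces $c\ge x_{i+1}+2$. Together these give $c\ge c_i$.

Conversely, let $x=x_i$ and $c\ge c_i$. We may take $i$ to be the first index with $x_i=x$. If $c>0$, part (2) applies. Otherwise $i<n$, $p_i\ne p_{i+1}$ and $x':=x_{i+1}\ge0$. Put $\pi'=\pi(X',p')$. Since $\delta[-x',x]\h\delta[c,x]\times\delta[-x',c-1]$, it suffices to prove
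\begin{equation}\label{emb}
\pi\h\delta[-x',x]\rtimes\pi'.
\end{equation}
If $x=x'$, this was seen in Section \ref{tempered}.

Let $x>x'$. We argue as M\oe glin does for square integrable representations (see \cite[Lemma 5.1]{MT}). By part (2), $\delta[x'+1,x]$ splits off from $\pi$. Its coefficient \eqref{J} is $\pi(Z,p)$, where $Z$ is $X$ with $x_i$ replaced by $x'$. This is an irreducible summand of $\delta[-x',x']\rtimes\pi'$. Therefore
$$
\pi\h\delta[x'+1,x]\times\delta[-x',x']\rtimes\pi'.
$$
The right hand side contains $\delta[-x',x]\rtimes\pi'$. The vector $X'$ has no entry in $(x',x]$. So by \eqref{mu} and \eqref{str}, $\delta[x'+1,x]$ has the same coefficient $\delta[-x',x']\rtimes\pi'$ in both representations. It therefore does not occur in their quotient. Since it occurs in $\pi$, we get \eqref{emb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}(3)]
Let $\theta=\delta[-1,4]\times\delta[1,3]$. Its multiset is $\{2,1,0,0,-2\}$. A non-zero term of \eqref{J} has $y_5=0$ and $y_4\in\{1,0\}$, and the first three entries are arranged freely. The relations give
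$$
\psi^+_a\psi^-_b\psi^+_c+\psi^+_c\psi^-_b\psi^+_a=d(a,b)\psi^+_c+d(b,c)\psi^+_a.
$$
So the sum of $\psi^+\psi^-\psi^+$ over the six orderings of three distinct numbers $a,b,c$ is
$$
2\big(d(a,b)\psi^+_c+d(b,c)\psi^+_a+d(a,c)\psi^+_b\big).
$$
We have $d(1,-2)=1$ and $d(0,-2)=0$, and $\psi^+_{-2}$ kills $\psi^+_{y_4}\psi^-_0v$. The contributions of $y_4=1$ and $y_4=0$ are therefore
$$
2\,d(2,-2)\,\psi^+_0\psi^+_1\psi^-_0v\qquad\text{and}\qquad2\big(\psi^+_2+d(2,-2)\psi^+_1\big)\psi^+_0\psi^-_0v.
$$
Their sum gives $J(\theta)=2\tau$, where $\tau=\pi((2,0,0),(+,+,-))$. Thus $\theta$ occurs.

If $\theta$ split off, we would have $\pi\h\theta\rtimes\tau$ for this $\tau$. Since $D_2\tau=\pi((1,0,0),(+,+,-))\ne0$, we have $\tau\h\nu^2\rho\rtimes D_2\tau$. Both segments of $\theta$ contain $2$, so $\theta\times\nu^2\rho\cong\nu^2\rho\times\theta$. This would give $D_2\pi\ne0$. But $D_2\pi=\pi((4,3,1,1,0),p)=0$ by (R1).
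\end{proof}

\begin{remark}
Genericity cannot be dropped in Theorem \ref{quot}(2). Let $\alpha=\frac12$ and $\pi=\pi((\frac32,\frac12,-\frac12),(+,-,+))$. Then $D_{3/2}D_{1/2}\pi\ne0$, so the non-generic constituent $\zeta$ of $\nu^{1/2}\rho\times\nu^{3/2}\rho$ occurs in $\pi$. If $\pi\h\zeta\rtimes\tau$, then $\tau\le\nu^{1/2}\rho\rtimes\sigma$, and the structure formula gives $D_{3/2}(\zeta\rtimes\tau)=0$. This is impossible, since $D_{3/2}\pi\ne0$.
\end{remark}

\section{Appendix: an embedding of generic representations}

The following lemma is a counterpart of Schofield's theorem on subrepresentations of general representations of a quiver \cite{S}. We give a direct proof.

\begin{lemma}\label{app}
Let $\Theta=\prod_i\delta[a_i,x_i]$ be irreducible, and let $a_i\le b_i\le x_i+1$. Let $\theta$ and $\theta'$ be the generic constituents of $\prod_i\delta[b_i,x_i]$ and $\prod_i\delta[a_i,b_i-1]$. Then $\Theta\h\theta\times\theta'$.
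\end{lemma}

\begin{proof}
Let $f(z)$ and $g(z)$ be the multiplicities of $\nu^z\rho$ in the cuspidal supports of $\theta$ and $\theta'$. The segments of $\theta$ are the connected components of the sets $\{f\ge l\}$, $l\ge1$. The same description holds for $\theta'$ with $g$, and for $\Theta$ with $f+g$.

Suppose that a component $[a,b]$ of $\{f\ge l\}$ precedes a component $[a',b']$ of $\{g\ge l'\}$, that is, $a<a'\le b+1\le b'$. Put $u=a'-1$ and $w=b+1$. Then $f\ge l>f(w)$ on $[u,w-1]$, and $g\ge l'>g(u)$ on $[u+1,w]$. So $f+g>f(w)+g(u)$ on all of $[u,w]$. Hence more than $f(w)+g(u)$ of the segments $[a_i,x_i]$ contain $[u,w]$. But for each of them, either $w\in[b_i,x_i]$ or $u\in[a_i,b_i-1]$. So their number is at most $f(w)+g(u)$, a contradiction.

Thus no segment of $\theta$ precedes a segment of $\theta'$, and $\theta\times\theta'$ is a standard module. By \cite{JS}, its generic constituent $\Theta$ is a subrepresentation.
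\end{proof}

\begin{thebibliography}{DHXZ}

\bibitem[At]{At} H. Atobe, \emph{Jacquet modules and local Langlands correspondence}, Invent. Math. 219 (2020); arXiv:1812.06607.

\bibitem[CKK]{CKK} D. Ciubotaru, M. Kato and S. Kato, \emph{On characters and formal degrees of discrete series of affine Hecke algebras of classical types}, Invent. Math. 187 (2012); arXiv:1001.4312.

\bibitem[DHXZ]{DHXZ} T. Deng, C. Huang, B. Xu and Q. Zhao, \emph{Relating Arthur packets of real unitary groups and $p$-adic symplectic and orthogonal groups}, arXiv:2603.16314.

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. 109 (1983).

\bibitem[J]{J} C. Jantzen, \emph{Tempered representations for classical $p$-adic groups}, Manuscripta Math. 145 (2014).

\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. 136 (2014).

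\bibitem[Ma1]{Ma1} I. Mati\'c, \emph{Jacquet modules of strongly positive representations of the metaplectic group $\widetilde{Sp(n)}$}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[Ma2]{Ma2} I. Mati\'c, \emph{On Jacquet modules of discrete series: the first inductive step}, J. Lie Theory 26 (2016).

\bibitem[MaT]{MaT} I. Mati\'c and M. Tadi\'c, \emph{On Jacquet modules of representations of segment type}, Manuscripta Math. 147 (2015); corrected version arXiv:1501.01289.

\bibitem[M1]{M1} C. M\oe glin, \emph{Sur la classification des s\'eries discr\`etes des groupes classiques $p$-adiques: param\`etres de Langlands et exhaustivit\'e}, J. Eur. Math. Soc. 4 (2002), 143--200.

\bibitem[M2]{M2} C. M\oe glin, \emph{Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands}, Contemp. Math. 614 (2014).

\bibitem[MT]{MT} C. M\oe glin and M. Tadi\'c, \emph{Construction of discrete series for classical $p$-adic groups}, J. Amer. Math. Soc. 15 (2002), 715--786.

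\bibitem[Mu]{Mu} G. Mui\'c, \emph{Composition series of generalized principal series; the case of discrete series}, Israel J. Math. 140 (2004).

\bibitem[S]{S} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem[T]{T} M. Tadi\'c, \emph{On tempered and square integrable representations of classical $p$-adic groups}, Sci. China Math. 56 (2013); numbering as in arXiv:1212.5307.

\bibitem[Z]{Z} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
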